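\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{algorithm,algorithmic}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mA}{\boldsymbol{A}}
\newcommand{\mH}{\boldsymbol{H}}
\newcommand{\mPsi}{\boldsymbol{\Psi}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\ve}{\boldsymbol{e}}
\newcommand{\vh}{\boldsymbol{h}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vzero}{\boldsymbol{0}}

\begin{document}

\title{On Sparse Interpolation from Arbitrary Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real polynomial with at most $K$ nonzero terms is determined by its values at any $2K$ positive points, whatever its degree. If the points form a geometric progression, Prony's method computes it efficiently. If they are arbitrary positive rationals, the problem has been known to be decidable since the work of Borodin and Tiwari. To our knowledge, however, no polynomial-time algorithm is known that works from a number of arbitrary points depending only on $K$.

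We give such an algorithm. It is deterministic, it uses any $4(K+1)^3$ positive points, and its number of arithmetic operations is polynomial in $K$ and in the logarithm of the degree. It applies to every matrix whose maximal minors are all positive, with no assumption on the signs, sizes or separation of the nonzero coefficients. It therefore also recovers sparse expansions in arbitrary orthogonal polynomials, irregularly sampled sums of Gaussian pulses, and point loads on an inhomogeneous string. The results concern exact data, and the range between $2K$ and $4(K+1)^3$ points remains open.
\end{abstract}

\section{Introduction}

Suppose that we are handed $M$ values of an unknown polynomial with few terms. More precisely, let $f(z)=\sum_{n=0}^{N-1}x_nz^n$ have real coefficients, at most $K$ of which are nonzero, and let $y_i=f(z_i)$, where the points $0<z_1<\dots<z_M$ are not ours to choose. With $\mA=[z_i^n]$, the data satisfy
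\begin{equation}\label{eq:model}
\vy=\mA\vx,\qquad \|\vx\|_0\le K,
\end{equation}
where $\|\vx\|_0$ counts the nonzero entries of $\vx$. The task is to compute $\vx$ from $\vy$. The degree bound $N$ may be far larger than $M$.

By Descartes' rule of signs, the solution of \eqref{eq:model} is unique as soon as
\begin{equation}\label{eq:unique}
M\ge 2K.
\end{equation}
It can be found by trying all $\binom{N}{K}$ supports. When $z_i=z^i$, the values form a sum of $K$ geometric sequences, and Ben-Or and Tiwari~\cite{BenOrT} showed that Prony's method~\cite{Prony} replaces this search. Borodin and Tiwari~\cite{BorodinT} took up the case of given points. They proved that the existence of a $K$-sparse interpolant is decidable when the points are positive rationals, even without a degree bound. Their result does not provide an efficient algorithm. The later literature on interpolation with errors shows the same gap: positive points give optimal uniqueness guarantees~\cite{KaltofenP}, but the efficient decoders~\cite{ComerKP,KaltofenP,KaltofenY} rely on geometric progressions. This leaves the following question. \emph{Can a $K$-sparse polynomial be recovered in polynomial time from $\mathrm{poly}(K)$ values at arbitrary positive points?}

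The question is not specific to monomials. Uniqueness under \eqref{eq:unique} holds whenever the rows of $\mA$ form a Chebyshev system~\cite{KarlinS}, that is, whenever the $M\times M$ minors of $\mA$ are nonzero and of one sign. The efficient methods that we know of all ask for something more. Extensions of Prony's method need an algebraic structure and samples adapted to it~\cite{LakshmanS,PeterP}. Convex programming needs only $2K+1$ measurements if $\vx$ is nonnegative~\cite{KarlinS,deCastroG} (see also~\cite{SchiebingerRR}), but its guarantees for signed vectors assume a well-separated support~\cite{CandesF,BernsteinF}. Results for orthogonal polynomial expansions~\cite{RauhutW,GilbertGRRW} prescribe how the points are drawn, and their number of samples grows with $N$.

In this work we answer the question affirmatively, and we do so for all Chebyshev systems at once. We show that \eqref{eq:model} can be solved deterministically, with a number of arithmetic operations polynomial in $M$ and $\log N$, whenever
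\begin{equation}\label{eq:main}
M\ge 4(K+1)^3.
\end{equation}
This condition involves neither $N$, nor the conditioning of $\mA$, nor the positions and values of the nonzero entries. The search for the support is steered by signs of determinants, so we call the algorithm \emph{SignSparse}.

Our starting point is the ProSparse algorithm of Dragotti and Lu~\cite{DragottiL}, which separates spikes from sinusoids. It slides a window along the data and uses two facts: a window free of spikes obeys Prony's low-order model, and a counting argument shows that a useful window must exist. A related argument with disjoint blocks appears in~\cite{ComerKP}. Irregular samples obey no usable recurrence, so we slide the window along the \emph{columns} of $\mA$ and attach an annihilating filter to each of its positions. While the window crosses a region free of nonzero entries of $\vx$, the filter outputs retain one property of a sum of $K$ exponentials: they change sign fewer than $K$ times. A counting argument then produces a region where they change sign more often, and that region must meet the support.

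Three classical tools enter the proof. The upper bound on sign changes follows the usual proof of Descartes' rule. The lower bound is a discrete theorem of Sturm--Hurwitz type (compare~\cite{OvsienkoT}), which we prove by the corner-cutting argument known from splines~\cite{LaneR}. The passage from a region to the exact support uses multiplicative reweighting as in Littlestone~\cite{Littlestone} and Clarkson~\cite{Clarkson}. What is new is the localization test obtained from these tools (Lemma~\ref{lem:locate}) and the resulting algorithm. We do not reach the uniqueness bound \eqref{eq:unique}, and we make no claim about stability under noise.

Section~\ref{sec:cheb} collects the facts about Chebyshev systems that we need. Section~\ref{sec:main} develops SignSparse, proves its correctness under \eqref{eq:main}, and applies it to interpolation. Section~\ref{sec:general} treats erroneous samples and other dictionaries, and Section~\ref{sec:concl} concludes. Throughout, matrices are real, $K\ge1$, and comparisons count as arithmetic operations. Zero terms are discarded when sign changes are counted, unless we say otherwise.

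\section{Overview of Chebyshev Systems}\label{sec:cheb}

\begin{definition}
A matrix $\mA=[\va_0,\dots,\va_{N-1}]\in\R^{M\times N}$, with $N\ge M$, is a \emph{Chebyshev matrix} if the determinants $\det[\va_{n_1},\dots,\va_{n_M}]$, $n_1<\dots<n_M$, are all nonzero and have the same sign.
\end{definition}

The basic example is $[e^{\tau_i\lambda_n}]$, with $\tau_i$ and $\lambda_n$ real and increasing. All minors of this matrix, of every order, are positive~\cite[Ch.~I]{KarlinS}. Taking $\tau_i=\log z_i$ and $\lambda_n=n$ gives the interpolation matrix $[z_i^n]$.

We refer to a vector $\vh\in\R^M$ as a \emph{filter}. Its \emph{response} is the function $\psi(n)=\vh^T\va_n$, and it \emph{annihilates} the indices at which $\psi$ vanishes. If $\vy=\mA\vx$, then its \emph{output}
\[
\vh^T\vy=\sum_n x_n\psi(n)
\]
can be computed from the data. We write $\mA_Z$ for the submatrix formed by the columns in a set $Z$. The following facts are standard.

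\begin{proposition}\label{prop:facts}
Let $\mA$ be an $M\times N$ Chebyshev matrix.
\begin{enumerate}
\item[(a)] If \eqref{eq:model} holds, $|Z|\le M-K$, and $\vy=\mA\widetilde{\vx}$ with $\widetilde{\vx}$ supported on $Z$, then $\widetilde{\vx}=\vx$.
\item[(b)] Every set $T$ of $M-1$ indices is annihilated by a nonzero filter, unique up to scale. Its response has no other zero. The responses at two indices outside $T$ have the same sign if and only if an even number of elements of $T$ lie between them.
\item[(c)] Let $|Z|<M$, and let the rows of $\mH$ be a basis of the filters that annihilate $Z$. Then the vectors
\[
\va'_n=(-1)^{\#\{m\in Z:\,m<n\}}\,\mH\va_n,\qquad n\notin Z,
\]
form a Chebyshev matrix $\mA'$ with $M-|Z|$ rows.
\item[(d)] If $M$ is odd, every cyclic rotation of the columns of $\mA$ is a Chebyshev matrix.
\end{enumerate}
\end{proposition}
\begin{IEEEproof}
Any $M$ columns are independent. This gives (a), since $\vx-\widetilde{\vx}$ is a null vector with at most $M$ nonzero entries. In (b), the response is a multiple of $\det[\va_n,\mA_T]$, and sorting these columns takes $\#\{t\in T:t<n\}$ transpositions. In (c), we have $\det[\mH\va_{n_1},\mH\va_{n_2},\dots]=c\det[\va_{n_1},\va_{n_2},\dots,\mA_Z]$ for a fixed $c\ne0$, and the signs in $\va'_n$ compensate for sorting the columns on the right. Finally, a cycle of odd length is an even permutation, which gives (d).
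\end{IEEEproof}

\begin{remark}\label{rem:remove}
Part (c) lets us remove a known set $Z$ of columns at the price of $|Z|$ measurements. If $\vy=\mA\vx$, then $\mH\vy=\mA'\vx'$, where $x'_n=\pm x_n$ for $n\notin Z$. Moreover, $\mH\vy=\vzero$ exactly when $\vy$ lies in the range of $\mA_Z$.
\end{remark}

\section{Finding Sparse Representations in Chebyshev Systems}\label{sec:main}

\subsection{SignSparse: a Polynomial Complexity Algorithm}

The idea is easiest to see when the responses are ordinary polynomials in $n$. Take a response with $d$ zeros at a point $b$, and move these zeros one at a time to a point $a<b$. After $\ell$ moves the response is $(n-a)^\ell(n-b)^{d-\ell}$ times a fixed factor. If $\vx$ vanishes at $a$ and $b$, the output therefore has the form
\[
\sum_{n:\,x_n\ne0}c_n\Big(\frac{n-a}{n-b}\Big)^{\ell}.
\]
This is Prony's model. If the support of $\vx$ avoids $[a,b]$, all the bases are positive, and the output changes sign at most $K-1$ times. For a general Chebyshev matrix the formula is lost, but our first lemma shows that the bound survives.

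\begin{lemma}\label{lem:clean}
Let $\mA$ be a Chebyshev matrix with $M$ rows, and let $d\ge1$ and $L\ge0$. Take indices $u_0<\dots<u_{L+d-1}$, and a set $R$ of $M-1-L$ indices outside the interval $I=[u_0,u_{L+d-1}]$. For $0\le\ell\le L$, define the window $W_\ell=\{u_\ell,\dots,u_{\ell+d-1}\}$. Let $\vh_\ell$ annihilate $R$ and all $u_j\notin W_\ell$, and let its response have sign $(-1)^\ell$ on $W_\ell$.

If $\vx$ vanishes on $I$ and has at most $K$ nonzero entries outside $R$, then the sequence $\vh_\ell^T\mA\vx$, $0\le\ell\le L$, has at most $K-1$ sign changes.
\end{lemma}
\begin{IEEEproof}
Each $\vh_\ell$ has $M-1$ prescribed zeros, none of which lies between two elements of $W_\ell$. It thus exists by Proposition~\ref{prop:facts}(b). Denote its response by $\psi_\ell$.

Let $s\notin I\cup R$. The zeros of $\psi_\ell$ between $s$ and $W_\ell$ consist of a fixed subset of $R$ and of some of the $u_j$. There are $\ell$ of the latter if $s$ is to the left of $I$, and $L-\ell$ if it is to the right. Since $\psi_\ell$ has sign $(-1)^\ell$ on $W_\ell$, the value $\psi_\ell(s)$ is nonzero and its sign does not depend on $\ell$. This proves the lemma for $K=1$.

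We proceed by induction on $K$, for all $d$, $L$ and $R$ simultaneously. There is nothing to prove if $L=0$ or if $\vx$ vanishes outside $R$. Otherwise, pick $s\notin R$ with $x_s\ne0$ and set
\begin{equation}\label{eq:difference}
\vh'_\ell=\frac{\vh_\ell}{|\psi_\ell(s)|}-\frac{\vh_{\ell+1}}{|\psi_{\ell+1}(s)|},\qquad 0\le\ell\le L-1.
\end{equation}
This filter annihilates $R\cup\{s\}$ and every $u_j$ outside $W_\ell\cup W_{\ell+1}$. Its response at $u_\ell$ is $\psi_\ell(u_\ell)/|\psi_\ell(s)|$, which has sign $(-1)^\ell$. The filters $\vh'_\ell$ therefore satisfy the hypotheses of the lemma, with $(d,L,R)$ replaced by $(d+1,L-1,R\cup\{s\})$. By induction, their outputs have at most $K-2$ sign changes.

By \eqref{eq:difference}, these outputs are the successive differences of the original outputs, after a positive rescaling. If a sequence has $q$ sign changes, then its differences have at least $q-1$. The original outputs thus have at most $K-1$ sign changes.
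\end{IEEEproof}

We next let the window make a complete turn, and show that many sign changes are then unavoidable. Let $M\ge3$ be odd, let $d\ge2$ be even, and put $Q=M-1+d$, which is even. Choose a set of indices $X=\{t_0<\dots<t_{Q-1}\}$, and read subscripts modulo $Q$. For each $\ell$, let $\vh_\ell$ annihilate the $M-1$ elements of $X$ outside the window $W_\ell=\{t_\ell,\dots,t_{\ell+d-1}\}$. Two elements of $W_\ell$ are separated by none of these zeros or by all of them. Since $M-1$ is even, we can scale $\vh_\ell$ so that its response has sign $(-1)^\ell$ on all of $W_\ell$. Define
\begin{equation}\label{eq:outputs}
g_\ell=\vh_\ell^T\vy .
\end{equation}

\begin{lemma}\label{lem:many}
For every $\vy\ne\vzero$, the cyclic sequence $g_0,\dots,g_{Q-1}$ has at least $d$ sign changes.
\end{lemma}
\begin{IEEEproof}
The proof is given in Appendix~\ref{app:many}.
\end{IEEEproof}

To combine the two lemmas, suppose that $X$ consists of $r\ge2$ blocks $B_1,\dots,B_r$ of $d$ indices each, listed from left to right, and put $B_{r+1}=B_1$. Then $Q=rd$ and $M=(r-1)d+1$. As $\ell$ runs from $(i-1)d$ to $id$, the window moves from $B_i$ to $B_{i+1}$. We call $g_{(i-1)d},\dots,g_{id}$ the $i$th \emph{passage}. Its \emph{arc} is the cyclic interval of indices from the first element of $B_i$ to the last element of $B_{i+1}$.

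\begin{lemma}\label{lem:locate}
In this setting, suppose that \eqref{eq:model} holds, that $\vy\neq\vzero$, and that $d>rK$. Then some passage has at least $K$ sign changes, and the arc of every such passage meets the support of $\vx$.
\end{lemma}
\begin{IEEEproof}
Cut the cyclic sequence into the $r$ pieces $g_{(i-1)d},\dots,g_{id-1}$. Every sign change either occurs within a piece or starts at the last nonzero term of a piece. If each passage had at most $K-1$ sign changes, the total would be at most $rK<d$, contradicting Lemma~\ref{lem:many}.

Now suppose that $\vx$ vanishes on the arc of the $i$th passage. By Proposition~\ref{prop:facts}(d), we may rotate the columns so that this arc is an ordinary interval. Apply Lemma~\ref{lem:clean} with $L=d$, with the $u_j$ running through $B_i\cup B_{i+1}$, and with $R$ the union of the other blocks. It shows that the passage has at most $K-1$ sign changes.
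\end{IEEEproof}

\begin{remark}
Lemma~\ref{lem:locate} certifies that an arc is occupied, but it never certifies that an arc is empty. When the blocks are moved, it may also point to a different element of the support. Plain bisection is therefore not available. We instead keep a weight for every column, place the blocks so that all arcs are light, and increase the weights where the test points.
\end{remark}

This leads to our main result.

\begin{proposition}\label{prop:main}
Let $\mA$ be an $M\times N$ Chebyshev matrix with $M\ge4(K+1)^3$, and let $\vy\in\R^M$. There is a deterministic algorithm that returns the unique $\vx$ satisfying \eqref{eq:model}, or reports that there is none. It reads $\mathcal{O}(M^2\log N)$ columns of $\mA$ and performs $\mathcal{O}(M^5\log^2N)$ arithmetic operations. On rational inputs, its bit complexity is polynomial in $M$, $\log N$ and the bit length of the entries of $\mA$ and $\vy$.
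\end{proposition}
\begin{IEEEproof}
The algorithm checks \eqref{eq:model} before returning a vector, and it has a fixed limit on its number of rounds. It thus suffices to show that it succeeds when a solution $\vx$ exists. Put
\[
P=2K+2,\qquad d=PK+2 .
\]
Then $d$ is even, $d\ge P$, and
\begin{equation}\label{eq:budget}
Pd=4(K+1)(K^2+K+1)\le M-K .
\end{equation}

If $N<M+d$, the counting argument of~\cite{DragottiL} is enough. Since $N\ge(K+1)d$, we can fix $K+1$ disjoint windows of $d$ columns, and one of them misses the support. The columns outside that window are independent, so one of $K+1$ linear systems yields $\vx$. From now on we assume $N\ge M+d$ and use Algorithm~\ref{alg:main}.

\begin{algorithm}[t]
\caption{\emph{SignSparse}: sparse recovery by counting sign changes}
\label{alg:main}
\begin{algorithmic}[1]
\REQUIRE A Chebyshev matrix $\mA$ with $M\ge4(K+1)^3$ and $N\ge M+d$, and a vector $\vy$.
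\ENSURE The solution of \eqref{eq:model}, if there is one.
\STATE Give every column the weight $1$.
\FOR{$\lfloor K(K+1)(2K+1)\ln N\rfloor+1$ rounds}
\STATE Choose at most $P-1$ separating indices that split the other indices into $P$ intervals, called cells, each with at most $1/P$ of the total weight.
\STATE Let $C_1,\dots,C_r$ be the cells with at least $d$ indices, from left to right. Let $B_i$ consist of the first $d$ indices of $C_i$. Let $Z$ consist of all indices outside $C_1\cup\dots\cup C_r$.
\STATE If $r\ge2$, add indices from outside the blocks to $Z$ until $|Z|=M-1-(r-1)d$.
\IF{$\vy$ lies in the range of $\mA_Z$}
\STATE Compute the representation supported on $Z$. Return it if it is $K$-sparse; otherwise report that there is no solution.
\ENDIF
\STATE If $r=1$, set $i=1$. Otherwise remove $Z$ as in Remark~\ref{rem:remove}, compute the outputs \eqref{eq:outputs}, and let $i$ be a passage with at least $K$ sign changes. If there is none, report that there is no solution.
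\STATE Multiply the weights in $C_i\cup C_{i+1}$ by $1+1/K$, where $C_{r+1}=C_1$.
\ENDFOR
\STATE Report that there is no solution.
\end{algorithmic}
\end{algorithm}

We first check that a round can be carried out. Let $w$ be the total weight. For $1\le j<P$, take as the $j$th separator the first index at which the cumulative weight reaches $jw/P$. Each cell then has weight at most $w/P$. Separators may coincide, and cells may be empty. Before line 5 we have
\[
|Z|\le P-1+(P-r)(d-1)<Pd .
\]
By \eqref{eq:budget}, $|Z|<N$, so $r\ge1$. We also have
\[
|Z|+(r-1)d+1\le P+(P-1)d\le Pd\le M,
\]
so $Z$ does not exceed the size required in line 5. Enough indices are available for that line, because $N-rd\ge M-(r-1)d$. After line 5 we have $|Z|<Pd$ if $r=1$, and $|Z|<M-d$ if $r\ge2$. In both cases $|Z|\le M-K$. By Proposition~\ref{prop:facts}(a), the algorithm returns $\vx$ as soon as the test in line 6 succeeds.

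Next, suppose that this test fails. We claim that the set $C_i\cup C_{i+1}$ of line 10 meets the support of $\vx$. If $r=1$, this holds because the support is not contained in $Z$. If $r\ge2$, removing $Z$ gives a Chebyshev matrix with $(r-1)d+1$ rows and a nonzero vector $\mH\vy=\mA'\vx'$, where $\|\vx'\|_0\le K$. Since $d>PK\ge rK$, Lemma~\ref{lem:locate} applies. Line 9 therefore finds a passage whose arc meets the support of $\vx'$. Every column of $\mA'$ in that arc belongs to $C_i\cup C_{i+1}$, which proves the claim.

We can now bound the number of rounds. The set $C_i\cup C_{i+1}$ carries at most a fraction $2/P=1/(K+1)$ of the total weight. An update thus multiplies the total by at most $1+1/(K(K+1))$. On the other hand, after $t$ updates, some element of the support has had its weight increased at least $t/K$ times. Its weight cannot exceed the total, so
\[
\Big(1+\frac1K\Big)^{t/K}\le N\exp\Big(\frac{t}{K(K+1)}\Big).
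\]
Taking logarithms and using $\ln(1+1/K)\ge2/(2K+1)$, we obtain
\[
\ln N\ge\frac tK\Big(\frac{2}{2K+1}-\frac1{K+1}\Big)=\frac{t}{K(K+1)(2K+1)} .
\]
Hence the test in line 6 succeeds within the allotted number of rounds.

It remains to count operations. There are $\mathcal{O}(K^3\log N)=\mathcal{O}(M\log N)$ rounds. Each reads at most $M+d\le2M$ columns and solves $\mathcal{O}(M)$ linear systems of order at most $M$, at a cost of $\mathcal{O}(M^4)$. We store the weights as a piecewise constant function, which gains at most four pieces per round. Updating it and locating the separators by binary search takes $\mathcal{O}(M\log N)$ operations per round. The stated bounds follow. For the bit complexity, note that every round starts again from the original entries of $\mA$ and $\vy$. Only the weights are carried over, and they have $\mathcal{O}(M\log M\log N)$ bits. Exact Gaussian elimination takes polynomial time.
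\end{IEEEproof}

\begin{remark}
The cubic bound has a simple origin. Reweighting needs about $K$ cells. A passage over an empty arc may still show $K-1$ sign changes, so the window must contain about $K^2$ indices. Each cell must then supply a block of that size.
\end{remark}

The answer to the question of the Introduction is now immediate.

\begin{corollary}\label{cor:interpolation}
A real polynomial $f$ with at most $K$ terms and degree $D$ can be recovered deterministically from its values at any $4(K+1)^3$ distinct positive points, or at any $8(K+1)^3$ distinct real points. The number of arithmetic operations is polynomial in $K$ and $\log(D+2)$, and $D$ need not be known. For rational points and values, the bit complexity is polynomial in $K$, $D$ and the input length.
\end{corollary}
\begin{IEEEproof}
For positive points, $[z_i^n]$ is a Chebyshev matrix, and repeated squaring computes any column in $\mathcal{O}(M\log N)$ operations. Apply Proposition~\ref{prop:main} with $N=M,2M,4M,\dots$ until a solution is returned. By \eqref{eq:unique} this solution is $f$, and it is found once $N>D$. Among $2M$ distinct real points, there are $M$ positive ones or $M$ negative ones. In the second case we recover $f(-z)$.
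\end{IEEEproof}

In particular, $8(K+1)^3$ independent samples from any unknown distribution on $\R$ without point masses identify $f$ exactly, with probability one.

\subsection{Illustrative Examples}

The first example below shows that Proposition~\ref{prop:main} is out of reach of Basis Pursuit~\cite{ChenDS}. The second shows why the windows must be long.

\begin{example}[Two terms defeat $\ell_1$ minimization]
Fix any $M\ge2$ and $\tau_1<\dots<\tau_M$. Let $z_i=e^{\tau_i/N}$ and $f(z)=z-1$. As $N\to\infty$, we have $\|\vy\|=\mathcal{O}(1/N)$. The columns with indices $\lfloor jN/M\rfloor$, $0\le j<M$, converge to the invertible matrix $[e^{\tau_ij/M}]$. They therefore represent $\vy$ with coefficients of $\ell_1$ norm $\mathcal{O}(1/N)$, whereas $\|\vx\|_1=2$. Normalizing the columns does not help, since their norms are bounded above and away from zero. Thus no number of measurements depending only on $K$ makes Basis Pursuit succeed, even for $K=2$. By contrast, SignSparse succeeds for every $N$ once $M\ge108$.
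\end{example}

\begin{example}[A cluster hidden from short windows]
In the setting of Lemma~\ref{lem:locate}, drop the condition $d>rK$ and let $r\ge3$. Take $d+2$ columns that lie strictly between $B_1$ and $B_2$. The first passage has only $d+1$ outputs, so some nonzero $\vx$ supported on these columns makes all of them vanish. Since $d+2\le M$, we have $\vy\ne\vzero$. The sign changes promised by Lemma~\ref{lem:many} are then produced entirely by passages over empty arcs. A single sign change is therefore no evidence that the support is nearby.
\end{example}

\section{Generalizations: Errors and Other Dictionaries}\label{sec:general}

Proposition~\ref{prop:main} uses nothing about $\mA$ except the signs of its maximal minors. In many sampling problems this property holds for every choice of sampling points, so corrupted samples can simply be avoided.

\begin{definition}
A matrix is \emph{totally positive} if all its minors, of every order, are positive.
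\end{definition}

\begin{proposition}\label{prop:errors}
Let $\mPsi$ be a totally positive $L\times N$ matrix, and let $\vy=\mPsi\vx+\ve$ with $\|\vx\|_0\le K$ and $\|\ve\|_0\le E$. If
\[
L\ge4(K+1)^3(E+1),
\]
then $\vx$ and $\ve$ are determined by $\vy$. They can be computed with a number of column accesses and arithmetic operations polynomial in $L$ and $\log N$.
\end{proposition}
\begin{IEEEproof}
Let $M=4(K+1)^3$. As in~\cite{ComerKP,DragottiL}, one of $E+1$ disjoint groups of $M$ rows contains no error. If $N\ge M$, that group is a Chebyshev matrix, and Proposition~\ref{prop:main} recovers $\vx$ from it. If $N<M$, it has full column rank, and a linear system suffices. We try all the groups, and accept a $K$-sparse candidate $\widetilde{\vx}$ if $\|\vy-\mPsi\widetilde{\vx}\|_0\le E$. For such a candidate, $\mPsi(\vx-\widetilde{\vx})$ vanishes in at least $L-2E\ge2K$ rows. Since $\|\vx-\widetilde{\vx}\|_0\le2K$ and no minor is zero, $\widetilde{\vx}=\vx$.
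\end{IEEEproof}

For $\mPsi=[z_i^n]$, this gives efficient sparse interpolation with errors at arbitrary positive points. The decoders in~\cite{ComerKP,KaltofenP,KaltofenY} use fewer values, $\mathcal{O}(K(E+1))$, but they choose the points.

\begin{example}[Decay Rates and Gaussian Pulses]
Let $\lambda_0<\dots<\lambda_{N-1}$ be any grid, and let $\tau_1<\dots<\tau_L$ be any sampling times. The matrix $[e^{\tau_i\lambda_n}]$ is totally positive. So is $[e^{-(\tau_i-\lambda_n)^2/2}]$, which differs from it by positive row and column factors. Hence a signed sum of $K$ real exponentials with rates on the grid, or of $K$ Gaussian pulses centered on the grid, can be recovered from any $4(K+1)^3$ exact samples. The pulses may be arbitrarily close to one another, and the samples need not be near them.
\end{example}

\begin{example}[Arbitrary Orthogonal Polynomials]
Let $p_0,p_1,\dots$ be the orthonormal polynomials, with positive leading coefficients, of a measure supported in $(-\infty,b]$. For $b<z_1<\dots<z_L$, the matrix $[p_n(z_i)]$ is totally positive. This goes back to Karlin and McGregor~\cite{KarlinM}, and Appendix~\ref{app:orth} contains a short proof. A polynomial with $K$ terms in this basis can therefore be recovered from its values at any $4(K+1)^3$ points to the right of $b$. If the three-term recurrence is given, a column costs $\mathcal{O}(LN)$ operations, so the total cost is polynomial in $K$ and $N$. Unlike the methods of~\cite{LakshmanS,PeterP}, this requires no special identity or differential equation for the family.
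\end{example}

\begin{example}[Low Modes of an Inhomogeneous String]
Take a symmetric tridiagonal $N\times N$ matrix whose entries next to the diagonal are negative. It models a string with arbitrary masses and spacings. Let the rows of $\mA$ be its eigenvectors for the $M$ smallest eigenvalues. By the oscillation theorem of Gantmacher and Krein~\cite{GantmacherK}, $\mA$ is a Chebyshev matrix. Proposition~\ref{prop:main} thus recovers any $K$ signed point loads from their $4(K+1)^3$ lowest modal coefficients. For a uniform string the modes are sinusoids and Prony's method applies. Here no uniformity is needed.
\end{example}

Finally, the coefficients may be complex in all of these results. Since the matrices are real, it suffices to treat the real and imaginary parts of $\vy$ separately.

\section{Conclusions}\label{sec:concl}

We have shown that a $K$-sparse polynomial can be interpolated in polynomial time from $\mathcal{O}(K^3)$ values at arbitrary real points, whatever its degree. The algorithm slides a window of annihilating filters along the columns of the dictionary, and it locates the support by counting sign changes. Since it depends only on the signs of the maximal minors, it solves the sparse representation problem in every Chebyshev system under \eqref{eq:main}, without positivity or separation assumptions on the signal. Two questions are not settled here. One is whether $2K$, or even $\mathcal{O}(K)$, arbitrary points suffice for polynomial-time recovery. The other is how much noise a method of this kind can tolerate.

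\appendices

\section{Sign Changes over a Complete Turn}\label{app:many}

We prove Lemma~\ref{lem:many}. For a cyclic sequence $G$, call an assignment of signs $\pm$ to its terms \emph{admissible} if every nonzero term receives its own sign. Let $\nu(G)$ be the largest number of cyclic sign changes of an admissible assignment. The following two operations do not increase $\nu$:
\begin{enumerate}
\item[(i)] repeating a nonzero term;
\item[(ii)] replacing a term $b$ by $c=\alpha b+\beta b'$, where $b'$ is a neighbor of $b$ and $\alpha,\beta>0$.
\end{enumerate}
This is clear for (i). For (ii), take an admissible assignment of the new sequence. If $c$ and $b'$ receive opposite signs, then the sign given to $c$ is admissible for $b=(c-\beta b')/\alpha$. If they receive the same sign, then deleting $c$ leaves the number of sign changes unchanged, and inserting $b$ cannot lower it.

Now let $M\ge3$ be odd and $\vy\ne\vzero$. Let $X=\{t_0,t_1,\dots\}$ be any set of at least $M$ indices, numbered in cyclic order. Call a set of $M-1$ cyclically consecutive elements of $X$ a \emph{run}. By Proposition~\ref{prop:facts}(b), and because $M-1$ is even, each run is annihilated by a filter whose response is positive on the rest of $X$. This filter is unique up to a positive factor. Let $G_X$ be the cyclic sequence of the outputs of these filters.

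No $M$ consecutive terms of $G_X$ can all vanish. Indeed, consider the runs $\{t_{j+1},\dots,t_{j+M-1}\}$ for $0\le j<M$. The $j$th response is nonzero at $t_j$ and zero at $t_{j+1},\dots,t_{M-1}$. These $M$ filters therefore form a basis of $\R^M$, and the same holds from any starting point.

We claim that
\begin{equation}\label{eq:nu}
\nu(G_X)\le M-1 .
\end{equation}
The proof is by induction on $|X|$. If $|X|=M$, the claim holds because the number of cyclic sign changes is even and $M$ is odd.

For the inductive step, insert a new index $t$ between two neighbors, which we number $t_0$ and $t_1$. For $0\le j<M$, let $T_j=\{t_{j-M+2},\dots,t_j\}$, and let $b_j$ be the output belonging to this run. After the insertion, $T_1,\dots,T_{M-2}$ are no longer runs. Their place is taken by the $M-1$ runs
\[
T'_j=(T_{j-1}\cap T_j)\cup\{t\},\qquad 1\le j\le M-1 .
\]
All other runs keep their filters.

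The filters annihilating the $M-2$ indices in $T_{j-1}\cap T_j$ form a plane, which is spanned by the filters of $T_{j-1}$ and $T_j$. The filter of $T'_j$ is thus a combination of these two. Evaluating the responses at the single element of $T_j\setminus T_{j-1}$, and at that of $T_{j-1}\setminus T_j$, shows that both coefficients are positive. The insertion therefore changes
\[
b_0,b_1,\dots,b_{M-2},b_{M-1}\qquad\text{into}\qquad b_0,c_1,\dots,c_{M-1},b_{M-1},
\]
where each $c_j$ is a positive combination of $b_{j-1}$ and $b_j$.

This change can be made with operations (i) and (ii). Choose $k$ with $b_k\ne0$ and repeat that term. Starting from its left copy, replace $b_k,b_{k-1},\dots,b_1$ in turn by $c_k,c_{k-1},\dots,c_1$. Starting from its right copy, replace $b_k,\dots,b_{M-2}$ in turn by $c_{k+1},\dots,c_{M-1}$. This proves \eqref{eq:nu}.

Finally, let $|X|=Q=M-1+d$, as in the lemma. Up to positive factors, $G_X$ is the sequence $(-1)^\ell g_\ell$. In particular, the $g_\ell$ are not all zero. Suppose that they have $q$ cyclic sign changes, and give each zero term the sign of the preceding nonzero term. Exactly $Q-q$ neighboring pairs then have equal signs. Since $Q$ is even, multiplying by $(-1)^\ell$ gives an admissible assignment for $G_X$ with $Q-q$ sign changes. By \eqref{eq:nu}, $Q-q\le M-1$, that is, $q\ge d$.

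\section{Total Positivity of Orthogonal Polynomials}\label{app:orth}

Let $\mu$ be a positive measure with finite moments and infinite support contained in $(-\infty,b]$. Let $p_n$ be its orthonormal polynomials, with positive leading coefficients. We show by induction on $m$, for all such measures at once, that
\[
\det[p_{n_j}(z_i)]_{i,j=1}^m>0\qquad\text{whenever } b<z_1<\dots<z_m\text{ and } n_1<\dots<n_m .
\]
For $m=1$ this holds because $p_n$ has no zeros to the right of $b$.

For the inductive step, put $q_n(z)=\sum_{k\le n}p_k(z_1)p_k(z)$. This polynomial has degree $n$ and a positive leading coefficient. It reproduces the value at $z_1$ of every polynomial of degree at most $n$, so the $q_n$ are orthogonal with respect to the positive measure $(z_1-z)\,d\mu(z)$. The Christoffel--Darboux formula gives
\[
\frac{p_{n+1}(z)}{p_{n+1}(z_1)}-\frac{p_n(z)}{p_n(z_1)}=\gamma_n\,(z-z_1)\,q_n(z),\qquad\gamma_n>0 .
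\]
Divide the $j$th column of the determinant by $p_{n_j}(z_1)$, so that the first row consists of ones. Subtract from each column its predecessor, working from right to left, and expand along the first row. The remaining entries are
\[
(z_i-z_1)\sum_{n=n_{j-1}}^{n_j-1}\gamma_nq_n(z_i),\qquad 2\le i,j\le m .
\]
By multilinearity, the determinant is a positive combination of determinants $\det[q_{k_j}(z_i)]_{i,j=2}^m$ with $k_2<\dots<k_m$. These are positive by induction.

\begin{thebibliography}{99}

\bibitem{BenOrT}
M.~Ben-Or and P.~Tiwari, ``A deterministic algorithm for sparse multivariate polynomial interpolation,'' in \emph{Proc. ACM Symp. Theory of Computing}, 1988.

\bibitem{Prony}
R.~de~Prony, ``Essai exp\'erimental et analytique,'' \emph{J. de l'\'Ecole Polytechnique}, vol.~1, 1795.

\bibitem{BorodinT}
A.~Borodin and P.~Tiwari, ``On the decidability of sparse univariate polynomial interpolation,'' \emph{Computational Complexity}, vol.~1, 1991.

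\bibitem{KaltofenP}
E.~L. Kaltofen and C.~Pernet, ``Sparse polynomial interpolation codes and their decoding beyond half the minimal distance,'' in \emph{Proc. ISSAC}, 2014; arXiv:1403.3594.

\bibitem{ComerKP}
M.~T. Comer, E.~L. Kaltofen, and C.~Pernet, ``Sparse polynomial interpolation and Berlekamp/Massey algorithms that correct outlier errors in input values,'' in \emph{Proc. ISSAC}, 2012.

\bibitem{KaltofenY}
E.~L. Kaltofen and Z.-H. Yang, ``Sparse interpolation with errors in Chebyshev basis beyond redundant-block decoding,'' arXiv:1912.05719.

\bibitem{KarlinS}
S.~Karlin and W.~J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.

\bibitem{LakshmanS}
Y.~N. Lakshman and B.~D. Saunders, ``Sparse polynomial interpolation in nonstandard bases,'' \emph{SIAM J. Comput.}, vol.~24, 1995.

\bibitem{PeterP}
T.~Peter and G.~Plonka, ``A generalized Prony method for reconstruction of sparse sums of eigenfunctions of linear operators,'' \emph{Inverse Problems}, vol.~29, 2013.

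\bibitem{deCastroG}
Y.~de~Castro and F.~Gamboa, ``Exact reconstruction using Beurling minimal extrapolation,'' \emph{J. Math. Anal. Appl.}, vol.~395, 2012.

\bibitem{SchiebingerRR}
G.~Schiebinger, E.~Robeva, and B.~Recht, ``Superresolution without separation,'' \emph{Information and Inference}, vol.~7, 2018.

\bibitem{CandesF}
E.~J. Cand\`es and C.~Fernandez-Granda, ``Towards a mathematical theory of super-resolution,'' \emph{Comm. Pure Appl. Math.}, vol.~67, 2014.

\bibitem{BernsteinF}
B.~Bernstein and C.~Fernandez-Granda, ``Deconvolution of point sources: A sampling theorem and robustness guarantees,'' \emph{Comm. Pure Appl. Math.}, vol.~72, 2019.

\bibitem{RauhutW}
H.~Rauhut and R.~Ward, ``Sparse Legendre expansions via $\ell_1$-minimization,'' \emph{J. Approx. Theory}, vol.~164, 2012.

\bibitem{GilbertGRRW}
A.~Gilbert, A.~Gu, C.~R\'e, A.~Rudra, and M.~Wootters, ``Sparse recovery for orthogonal polynomial transforms,'' arXiv:1907.08362.

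\bibitem{DragottiL}
P.~L. Dragotti and Y.~M. Lu, ``On sparse representation in Fourier and local bases,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1310.6011.

\bibitem{OvsienkoT}
V.~Ovsienko and S.~Tabachnikov, ``Projective geometry of polygons and discrete 4-vertex and 6-vertex theorems,'' \emph{L'Enseignement Math\'ematique}, vol.~47, 2001.

\bibitem{LaneR}
J.~M. Lane and R.~F. Riesenfeld, ``A geometric proof for the variation diminishing property of B-spline approximation,'' \emph{J. Approx. Theory}, vol.~37, 1983.

\bibitem{Littlestone}
N.~Littlestone, ``Learning quickly when irrelevant attributes abound: A new linear-threshold algorithm,'' \emph{Machine Learning}, vol.~2, 1988.

\bibitem{Clarkson}
K.~L. Clarkson, ``Las Vegas algorithms for linear and integer programming when the dimension is small,'' \emph{J. ACM}, vol.~42, 1995.

\bibitem{ChenDS}
S.~S. Chen, D.~L. Donoho, and M.~A. Saunders, ``Atomic decomposition by basis pursuit,'' \emph{SIAM J. Sci. Comput.}, vol.~20, 1998.

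\bibitem{KarlinM}
S.~Karlin and J.~L. McGregor, ``The differential equations of birth-and-death processes, and the Stieltjes moment problem,'' \emph{Trans. Amer. Math. Soc.}, vol.~85, 1957.

\bibitem{GantmacherK}
F.~R. Gantmacher and M.~G. Krein, \emph{Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems}, revised ed. AMS Chelsea, 2002.

\end{thebibliography}

\end{document}
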